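\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CS}{\mathsf{CS}}
\newcommand{\DE}{\mathsf{DE}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\jdt}{\mathsf{jdt}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ax}[1]{\textup{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{axiom}[theorem]{Axiom}
\numberwithin{equation}{section}

\title{Crystal skeletons: Irredundant local axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Corteel, Daugherty and Schilling proposed three systems of axioms for crystal skeletons, each
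containing hypotheses on the graph as a whole. We characterize crystal skeletons by purely local axioms
whose only relations are a bigon, a square, a pentagon, and one octagon on six letters. We prove that in
every degree none of these relations can be omitted, even for a single choice of edge labels. We then
determine the status of the three earlier systems. The local axioms and the $S_n$-axioms characterize
crystal skeletons, and still do so when two axioms are deleted from each. The $GL_n$-axioms fail to
characterize them for every $n\geqslant 5$, and they do not imply Schur positivity.
\end{abstract}

\keywords{Crystal skeletons, dual equivalence graphs, Stembridge axioms, Schur positivity}
\maketitle
\tableofcontents

\section{Introduction}

One way to prove that a symmetric function is Schur positive is to draw a graph on the objects it
enumerates and to recognize the components of that graph by local rules. For monomial expansions the graphs
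are crystals and the rules are those of Stembridge~\cite{Stembridge}. For expansions in Gessel's fundamental
quasisymmetric functions~\cite{Gessel} one can use the dual equivalence graphs of Assaf~\cite{Assaf15}. The
\emph{crystal skeleton} $\CS(\lambda)$ of Maas-Gari\'epy~\cite{MG} links the two theories. It arises from the
crystal $B(\lambda)$ by identifying tableaux with the same standardization, so its vertices index the terms of
\begin{equation}\label{eq.gessel}
  s_\lambda=\sum_{T\in\SYT(\lambda)}F_{D(T)},
\end{equation}
where $D(T)$ is the descent set of $T$.

Brauner, Corteel, Daugherty and Schilling~\cite{BCDS} labeled the edges of $\CS(\lambda)$ by intervals of odd
length, and showed that the intervals of length three give the dual equivalence graph. They proposed three
systems of axioms for crystal skeletons, called the $GL_n$-axioms, the $S_n$-axioms and the local axioms.
See~\cite{BDMS} for later applications of crystal skeletons. All three systems involve global data. Even the
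local axioms refer to the shortest vertex labels in the graph and to a label that is maximal in dominance
order. They also impose eight families of polygons and their mirror images.

In this paper we remove the global hypotheses and reduce the relations to a list that cannot be shortened.

\subsection{Local axioms}

Call an edge \emph{short} if its label has length three and \emph{long} otherwise. Our system, stated in
\S\ref{section.axioms}, has three rules \ax{C1}--\ax{C3} describing the edges at a vertex, and four relations:
\begin{itemize}
\item a \emph{bigon} of short edges (\ax{C4});
\item a \emph{square} of short edges (\ax{C5});
\item a \emph{pentagon} expressing each long edge through shorter ones (\ax{C6}); and
\item one \emph{octagon} for each interval of six letters (\ax{C7}).
\end{itemize}

\begin{theorem}[Theorem~\ref{theorem.main}]
A labeled graph, finite or infinite, satisfies \ax{C1}--\ax{C7} if and only if each of its connected
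components is isomorphic to a crystal skeleton.
\end{theorem}

\begin{theorem}[Theorem~\ref{theorem.independence} summary]
Fix the degree $n$, one of the four relations, and one choice of its edge labels. There is a finite connected
graph that violates this relation and satisfies everything else in \ax{C1}--\ax{C7}.
\end{theorem}

\subsection{The earlier axioms}

The main theorem of~\cite{BCDS} asserts that each of the three systems characterizes crystal skeletons. We
strengthen two of these assertions and disprove the third.

\begin{theorem}[Summary of \S\ref{section.earlier}]\label{theorem.intro}
\leavevmode
\begin{enumerate}
\item The local axioms characterize crystal skeletons without the two global axioms \ax{L4} and \ax{L5}.
\item The $S_n$-axioms characterize crystal skeletons, and their fan and connectivity axioms are superfluous
in degrees $n\geqslant4$.
\item The $GL_n$-axioms characterize crystal skeletons if and only if $n\leqslant4$. For $n=6$ they are
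satisfied by a graph with generating function $s_{42}+s_{321}+s_{2211}-s_{222}$.
\end{enumerate}
\end{theorem}

Part (3) contradicts~\cite[Corollary~5.13]{BCDS}. The sufficiency of the other two systems is derived
in~\cite{BCDS} from that of the $GL_n$-axioms, so parts (1) and (2) also supply new proofs of those results.

\subsection{Relation to earlier work}

Our four relations are special cases of relations discovered in~\cite[\S4]{BCDS}. For the short edges alone,
the closest results are Assaf's axioms~\cite{Assaf15} and the theorem of Roberts~\cite[Theorem~3.17]{Roberts},
which replaces her one global axiom by a condition on six letters. The induction in \S\ref{section.induction}
follows their strategy, and Lemmas~\ref{lemma.unique} and~\ref{lemma.extend} are versions of results of Assaf.
In degrees above six, Proposition~\ref{prop.standard} could be deduced from Roberts's theorem; we give a direct
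proof to keep the paper self-contained. A double cover of the dual equivalence graph of shape $(3,2,1)$, which
is the model for \S\ref{section.independence}, appears in~\cite[Appendix~D]{Assaf10}. Graphs that satisfy
weakened dual equivalence axioms but are not Schur positive were found by Assaf~\cite{Assaf10} and
Blasiak~\cite{Blasiak}.

\subsection{Outline}

Section~\ref{section.background} fixes notation. Section~\ref{section.axioms} states the axioms and checks
them for $\CS(\lambda)$. Section~\ref{section.proof} proves that they suffice, and
Section~\ref{section.independence} that they are independent. Section~\ref{section.earlier} treats the
systems of~\cite{BCDS}.

\section{Background: Tableaux, labeled graphs, and crystal skeletons}
\label{section.background}

\subsection{Tableaux}

We use French notation and list the rows of a tableau from the bottom, as in $123/45/6$. Let $\SYT_n$ be the
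set of standard tableaux with $n$ cells. The \emph{reading order} $\prec$ on cells takes higher rows first and
runs from left to right within a row. The word ``between'' always refers to this order. We have $i\in D(T)$
exactly when the cell of $i+1$ precedes the cell of $i$.

The addable cells and the corners (removable cells) of a partition $\nu$ alternate in reading order, beginning
and ending with an addable cell. We use the following consequences freely.
\begin{itemize}
\item Between two addable cells of $\nu$ there is a corner of $\nu$. In particular, between two corners $a,b$
of $\nu$ there is a corner of $\nu-a-b$.
\item The map $x\mapsto\{\text{corners } c \mid x\prec c\}$ is a bijection from the addable cells to the final
segments of the ordered set of corners.
\end{itemize}

If exactly one of $i-1,i$ lies in $D(T)$, the \emph{elementary dual equivalence} $\tau_i$ exchanges the first
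and the last of the letters $i-1,i,i+1$ in reading order. Otherwise $\tau_iT$ is undefined. These moves connect
$\SYT(\lambda)$ by~\cite[Proposition~2.4]{Haiman}.

\subsection{Labeled graphs}

\begin{definition}
A \emph{labeled graph of degree $n$} is a directed multigraph $G$, not necessarily finite, in which each vertex
$v$ carries a set $D(v)\subseteq[n-1]$ and each edge carries an interval in $[n]$ of odd length at least three.
An edge labeled $[i-1,i+1]$ is an \emph{$i$-edge}. An edge $v\to w$ labeled $[a,b]$ is \emph{increasing} if
$b\in D(w)\setminus D(v)$, and \emph{decreasing} if $a-1\in D(v)\setminus D(w)$.
\end{definition}

In~\cite{BCDS} the set $D(v)$ is recorded as the corresponding composition of $n$, and these edges are called
length-increasing and length-decreasing. Isomorphisms preserve all labels. The \emph{generating function} of a
finite labeled graph is $\sum_vF_{D(v)}$. If $v$ has a unique outgoing edge labeled $I$, we write $v\cdot I$
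for its target.

For $W=[a,b]$, the \emph{restriction} $G_W$ keeps the edges whose labels lie in $W$ and replaces $D(v)$ by
$D(v)\cap[a,b-1]$. After a shift it is a labeled graph of degree $|W|$. The \emph{mirror image} $\LL_n(G)$ is
obtained by reversing all edges and replacing $[a,b]$ by $[n+1-b,n+1-a]$ and $D(v)$ by $\{n-d\mid d\in D(v)\}$.

\subsection{Crystal skeletons}

The crystal skeleton $\CS(\lambda)$ is a labeled graph of degree $|\lambda|$ with vertex set $\SYT(\lambda)$.
Write $T_W$ for the restriction of $T$ to the letters in $W$, and $\jdt$ for rectification by jeu de taquin. We
need the following facts from~\cite[Theorem~3.9, Proposition~4.2, Theorems~4.7 and~4.27,
Corollary~4.14]{BCDS}. They are independent of the axiomatic part of that paper.

\begin{proposition}[\cite{BCDS}]\label{prop.facts}
Let $\lambda\vdash n$, $T\in\SYT(\lambda)$ and $I=[k-m,k+m]\subseteq[n]$ with $m\geqslant1$.
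\begin{enumerate}[label=\textup{(P\arabic*)}]
\item The vertex $T$ has one outgoing edge labeled $I$ if $\jdt(T_I)$ has rows $[k-m,k]$ and $[k+1,k+m]$, and
none otherwise. To find $T\cdot I$, replace the letters in these two intervals by $1$'s and $2$'s, apply the
crystal operator $f_1$, and standardize back to $I$. The target of an $i$-edge is $\tau_iT$.
\item The set $D(T\cdot I)$ is one of
\begin{equation}\label{eq.labels}
  D',\qquad D'\cup\{k+m\},\qquad D'\setminus\{k-m-1\},\qquad\text{where } D'=(D(T)\setminus\{k\})\cup\{k-1\}.
\end{equation}
The edge is increasing if and only if $\jdt(T_{[k-m,k+m+1]})$ has shape $(m+1,m+1)$, and decreasing if and
only if $\jdt(T_{[k-m-1,k+m]})$ has this shape.
\item For each interval $W$, the map $T\mapsto\jdt(T_W)$, followed by a shift, sends each component of
$\CS(\lambda)_W$ isomorphically onto some $\CS(\mu)$ with $\mu\subseteq\lambda$.
\item We have $\LL_n(\CS(\lambda))\cong\CS(\lambda)$.
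\end{enumerate}
\end{proposition}

By (P1) and (P4), distinct edges of $\CS(\lambda)$ with the same label have distinct targets. We write
$\DE(\lambda)$ for the subgraph of $\CS(\lambda)$ formed by all vertices and the short edges.

\section{Local axioms for crystal skeletons}
\label{section.axioms}

\subsection{The axioms}

\begin{axiom}\label{axioms}
Let $G$ be a labeled graph of degree $n$. Each equation below includes the assertion that the edges in it exist.
\begin{enumerate}[label=\textbf{C\arabic*.}]
\item (\emph{Short edges}) For $1<i<n$, a vertex $v$ has one outgoing $i$-edge if $D(v)\cap\{i-1,i\}=\{i\}$,
one incoming $i$-edge if $D(v)\cap\{i-1,i\}=\{i-1\}$, and no other $i$-edges.
\item (\emph{Labels}) If $v\to w$ is an $i$-edge, then $D(w)$ is $D'$, $D'\cup\{i+1\}$ or $D'\setminus\{i-2\}$,
where $D'=(D(v)\setminus\{i\})\cup\{i-1\}$.
\item (\emph{Long edges}) Let $[a,b]\subseteq[n]$ have odd length at least five. A vertex $v$ has one outgoing
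edge labeled $[a,b]$ if $a\notin D(v)$ and $v$ has an increasing outgoing edge labeled $[a+1,b-1]$. Otherwise
it has none.
\item (\emph{Bigons}) If $v\to w$ is an increasing $i$-edge, there is an $(i+1)$-edge $w\to v$. If $w\to v$ is
a decreasing $(i+1)$-edge, there is an $i$-edge $v\to w$.
\item (\emph{Squares}) Let $v$ have outgoing edges labeled $I=[i-1,i+1]$ and $J=[j-1,j+1]$ with
$j\geqslant i+2$. If $j=i+2$, suppose that the first is not increasing and the second is not decreasing. Then
$v\cdot I\cdot J=v\cdot J\cdot I$.
\item (\emph{Pentagons}) If $v$ has a long outgoing edge labeled $[a,b]$, then
\[
  v\cdot[a,b]\cdot[a,b-2]=v\cdot[a+1,b-1]\cdot[a,b-2]\cdot[b-2,b],
\]
and the second edge on the left is increasing.
\item (\emph{Octagons}) Let $W\subseteq[n]$ be an interval of length six. If $v$ has outgoing edges labeled
$[1,5]$ and $[4,6]$ in $G_W$, then in $G_W$
\[
  v\cdot[1,5]\cdot[4,6]\cdot[3,5]\cdot[1,3]=v\cdot[4,6]\cdot[2,4]\cdot[1,3]\cdot[2,6].
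\]
\end{enumerate}
\end{axiom}

All seven axioms pass from $G$ to its restrictions $G_W$.

\begin{theorem}\label{theorem.main}
A labeled graph satisfies Axiom~\ref{axioms} if and only if each of its connected components is isomorphic to
$\CS(\lambda)$ for some $\lambda$. In particular, a finite graph satisfying Axiom~\ref{axioms} has a Schur
positive generating function.
\end{theorem}

\begin{example}\label{example.octagon}
By (P1), the graph $\CS(3,2,1)$ contains the two paths
\begin{align*}
&123/45/6\xrightarrow{[1,5]}125/34/6\xrightarrow{[4,6]}126/34/5\xrightarrow{[3,5]}126/35/4
 \xrightarrow{[1,3]}136/25/4,\\
&123/45/6\xrightarrow{[4,6]}123/46/5\xrightarrow{[2,4]}124/36/5\xrightarrow{[1,3]}134/26/5
 \xrightarrow{[2,6]}136/25/4.
\end{align*}
\end{example}

\subsection{Crystal skeletons satisfy the axioms}

\begin{proposition}\label{prop.necessary}
Every $\CS(\lambda)$ satisfies Axiom~\ref{axioms}.
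\end{proposition}

\begin{proof}
Axioms \ax{C1} and \ax{C2} follow from (P1) and (P2). For the others, (P3) lets us assume that the letters
involved in the axiom are all the letters of the tableau $T$.

For \ax{C3}, let $[a,b]=[1,2m+1]$. The existence of the long edge and the condition in \ax{C3} each force
$D(T)=\{m+1\}$, so assume this. Then $T$ has two rows, the second of some length $d\leqslant m$, and
$\jdt(T_{[2,2m+1]})$ has shape $(2m-d,d)$. By (P1) and (P2), both conditions are equivalent to $d=m$.

For \ax{C4}, the shape is $(2,2)$ by (P2), and $\CS(2,2)$ is the bigon $12/34\rightleftarrows13/24$.

For \ax{C5} with $j\geqslant i+3$, the moves $\tau_i$ and $\tau_j$ involve disjoint sets of letters and so
commute. If $j=i+2$, then $n=5$ and $D(T)=\{2,4\}$, so $T$ is $12/34/5$, $124/35$ or $124/3/5$. The first has
an increasing $2$-edge and the second a decreasing $4$-edge. For the third, both paths end at $135/2/4$.

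For \ax{C6}, let $[a,b]=[1,2m+1]$ and record each tableau by its second row. By (P1) the two paths are
\begin{align*}
[m+2,2m+1]&\to[m+1,2m]\to[m,2m-2]\cup\{2m\},\\
[m+2,2m+1]&\to[m+1,2m-1]\cup\{2m+1\}\to[m,2m-2]\cup\{2m+1\}\to[m,2m-2]\cup\{2m\}.
\end{align*}
The second edge of the first path creates the descent $2m-1$, so it is increasing.

For \ax{C7}, the hypothesis forces $T=123/45/6$, and Example~\ref{example.octagon} applies.
\end{proof}

\section{Axiomatic characterization of the crystal skeleton}
\label{section.proof}

In this section we prove the other direction of Theorem~\ref{theorem.main}. Throughout, $G$ is a labeled graph
of degree $n$ with vertex set $V$ that satisfies \ax{C1} and \ax{C2}. Let $\tau_iv$ be the other end of the
$i$-edge at $v$, if there is one.

\subsection{Maps to tableaux}

The \emph{$W$-class} of a vertex is its component under the short edges with labels in $W$. A \emph{class} is
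a $[1,n]$-class. In $\CS(\lambda)$, the $[1,j]$-class of $T$ consists of the tableaux that agree with $T$ in
all letters greater than $j$.

A \emph{morphism} is a map $\phi\colon V\to\SYT_n$ that preserves descent sets and commutes with every
$\tau_i$. By \ax{C1}, $\tau_iv$ is defined exactly when $\tau_i\phi(v)$ is, so $\phi$ maps $W$-classes onto
$W$-classes. We call $G$ \emph{standard} if it has a morphism that is injective on each class, that is, if each
class is a copy of some $\DE(\lambda)$.

\begin{lemma}\label{lemma.unique}
At most one map $\phi\colon V\to\SYT_n$ preserves descent sets and commutes with $\tau_2,\dots,\tau_{n-2}$.
\end{lemma}

\begin{proof}
By induction on $n$, the tableau $\phi(v)_{[1,n-1]}$ is determined for every $v$. Let $\mu$ be its shape. As
$u$ runs over the $[1,n-1]$-class of $v$, the letter $n$ stays in one cell $x$ of $\phi(u)$, while $n-1$ visits
every corner $c$ of $\mu$. We have $x\prec c$ exactly when $n-1\in D(u)$. This determines $x$.
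\end{proof}

\begin{lemma}\label{lemma.extend}
If $G_{[1,n-1]}$ is standard, then the map $\phi$ of Lemma~\ref{lemma.unique} exists and is injective on
$[1,n-1]$-classes.
\end{lemma}

\begin{proof}
Identify a $[1,n-1]$-class with $\SYT(\mu)$. By \ax{C2}, the $i$-edges with $i\leqslant n-3$ do not affect the
descent $n-1$. Hence whether $n-1\in D(v)$ depends only on the corner of $\mu$ that contains $n-1$. Let $Z$ be
the set of corners for which it is a descent.

Let $a\prec b$ be corners with $a\in Z$. Take the letter $n-1$ in $a$, the letter $n-2$ in $b$, and $n-3$
between them. Such a vertex has an outgoing $(n-2)$-edge, which moves $n-1$ to $b$. By \ax{C2} this edge cannot
remove the descent $n-1$, so $b\in Z$. Thus $Z$ is the set of corners following some addable cell $x$. Define
$\phi$ on this class by placing $n$ in $x$.
\end{proof}

\begin{lemma}\label{lemma.long}
Suppose that $G$ satisfies \ax{C3} and \ax{C6} and has a morphism $\phi$. Then $v\cdot I$ exists if and only
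if $\phi(v)\cdot I$ exists. In that case $\phi(v\cdot I)=\phi(v)\cdot I$, and $v\cdot I$ lies in the $I$-class
of $v$.
\end{lemma}

\begin{proof}
We use induction on the length of $I=[a,b]$, the short case being clear. The first claim follows from \ax{C3},
which holds in both graphs. The other four sides of the pentagon have shorter labels contained in $I$, which
gives the last claim. Comparing the pentagons at $v$ and at $\phi(v)$ gives
$\phi(v\cdot I)\cdot[a,b-2]=\phi(v)\cdot I\cdot[a,b-2]$. An edge of a crystal skeleton is determined by its
label and its target, so $\phi(v\cdot I)=\phi(v)\cdot I$.
\end{proof}

It therefore remains to control the short edges.

\begin{proposition}\label{prop.standard}
Suppose that $G$ satisfies Axiom~\ref{axioms}, where \ax{C3} and \ax{C6} are required only for intervals of
length five. Then $G$ is standard.
\end{proposition}

We assume these hypotheses for the rest of the section.

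\subsection{Degree at most five}

\begin{lemma}\label{lemma.five}
If $n\leqslant5$, then $G$ is standard.
\end{lemma}

\begin{proof}
We name vertices by their descent sets, writing $24$ for $\{2,4\}$. By \ax{C2} and \ax{C4}, an $i$-edge that
is not in a bigon just replaces the descent $i$ by $i-1$. Vertices labeled $\emptyset$ or $[n-1]$ have no short
edges, and give $\DE(n)$ and $\DE(1^n)$. For $n=3$ any other class is an edge $2\to1$. For $n=4$, \ax{C1}
shows that any other class is $3\to2\to1$, or $23\to13\to12$, or the bigon $2\rightleftarrows13$. All of these
are graphs $\DE(\lambda)$.

Let $n=5$. The possible bigons are $2\rightleftarrows13$ and $24\rightleftarrows134$, made of a $2$-edge and a
$3$-edge, and $3\rightleftarrows24$ and $13\rightleftarrows124$, made of a $3$-edge and a $4$-edge. Each
contains a $3$-edge, so no vertex lies in two bigons. The other possible short edges are
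\begin{gather*}
4\xrightarrow{4}3\xrightarrow{3}2\xrightarrow{2}1,\qquad
234\xrightarrow{2}134\xrightarrow{3}124\xrightarrow{4}123,\\
34\xrightarrow{3}24,\qquad 24\xrightarrow{2}14\xrightarrow{4}13,\qquad
24\xrightarrow{4}23\xrightarrow{2}13,\qquad 13\xrightarrow{3}12,
\end{gather*}
where $\xrightarrow{i}$ denotes an $i$-edge. A class with an edge but no vertex with two descents has no bigon.
It is then one of the two paths in the first line, which are $\DE(4,1)$ and $\DE(2,1,1,1)$. By \ax{C1} and the
second line, a class having a vertex with two descents contains a vertex $24$. There are three cases.

\emph{Case 1: some vertex $24$ lies in no bigon.} By \ax{C5} it is the top of a square. The bottom vertex $13$
lies in no bigon, since its $2$-edge and $4$-edge are sides of the square. Adding the edges $34\to24$ and
$13\to12$ completes the class, which is $\DE(3,1,1)$.

\emph{Case 2: there is a bigon $3\rightleftarrows24$.} By \ax{C3} its vertex $3$ has an outgoing edge labeled
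$[1,5]$. By \ax{C6}, the path $3\xrightarrow{3}24\xrightarrow{2}14\xrightarrow{4}13$ ends at the target of an
increasing $2$-edge. So the class is $3\rightleftarrows24\to14\to13\rightleftarrows2$, which is $\DE(3,2)$.

\emph{Case 3: every vertex $24$ of the class lies in a bigon $24\rightleftarrows134$.} Then the class has no
vertex $14$, since its incoming $2$-edge would have no possible source. Hence the $4$-edge of each vertex $13$
lies in a bigon. The class is $134\rightleftarrows24\to23\to13\rightleftarrows124$, which is $\DE(2,2,1)$.
\end{proof}

\subsection{The inductive step}
\label{section.induction}

Let $n\geqslant6$ and assume Proposition~\ref{prop.standard} in smaller degrees. Let $\phi$ be the map of
Lemma~\ref{lemma.extend}, and put $\tau=\tau_{n-1}$. We begin with two observations.

First, $\tau_i$ and $\tau_j$ commute when $j\geqslant i+3$. Indeed, by \ax{C2} neither move affects the
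descents that govern the existence and direction of the other. From a vertex with both edges, we can therefore
step backwards to a vertex where both are outgoing. The square given there by \ax{C5} is an entire component of
the $i$-edges and $j$-edges.

Second, let $W=[n-4,n]$, let $\psi$ be the morphism of the standard graph $G_W$, and let $\psi_0(T)$ be the
shift of $\jdt(T_W)$. By (P3) and Lemma~\ref{lemma.unique} for $G_W$,
\begin{equation}\label{eq.psi}
  \psi=\psi_0\circ\phi .
\end{equation}
In particular, $\phi$ is injective on $W$-classes.

\begin{lemma}\label{lemma.top}
The map $\phi$ is a morphism.
\end{lemma}

\begin{proof}
Suppose that $\tau v$ is defined, and put $T=\phi(v)$, $S=\tau T$ and $U=\phi(\tau v)$. We must show $U=S$.

The move $\tau$ commutes with $\tau_2,\dots,\tau_{n-4}$ and preserves the descents in $[n-4]$. Applying
Lemma~\ref{lemma.unique} to the $[1,n-3]$-class of $v$, we see that $T$, $S$ and $U$ agree on $[1,n-3]$. Let
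$\nu$ be the shape of this common subtableau. By moving $v$ in its $[1,n-3]$-class we may replace the
subtableau by any element of $\SYT(\nu)$, without changing the cells of $n-2,n-1,n$ in $T$, $S$ or $U$.

By~\eqref{eq.psi} we always have $\psi_0(U)=\psi(\tau v)=\psi_0(S)$. Hence $U$ and $S$ have the same descents
in $[n-4,n-1]$, and so do $\tau_{n-3}U$ and $\tau_{n-3}S$ when they are defined.

Suppose that $n-2$ occupies different cells in $U$ and $S$. Put $n-3$ in a corner of $\nu$ between them. Then
$n-3$ is a descent of exactly one of $U$ and $S$, a contradiction. So $n-2$ occupies the same cell $y$ in both.

Suppose that $n-1$ occupies different cells in $U$ and $S$, and let $c$ be a corner of $\nu+y$ between them.
Since $n-2$ is a descent of both tableaux or of neither, $c\neq y$. Put $n-3$ in $c$ and $n-4$ between $c$ and
$y$. Then $\tau_{n-3}$ moves $n-2$ to $c$, so $n-2$ is a descent of exactly one of $\tau_{n-3}U$ and
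$\tau_{n-3}S$. This is again a contradiction.

Thus $U$ and $\tau T$ agree on $[1,n-1]$. Exchanging the roles of $v$ and $\tau v$, so do $T$ and $\tau U$.

Suppose that $\tau$ exchanges $n-1$ and $n$ in $T$. Then $n-2$ has the same cell in $T$, $U$ and $\tau U$, so
$\tau$ also exchanges $n-1$ and $n$ in $U$. The cell of $n$ in $U$ is thus the cell of $n-1$ in $\tau U$. This
is the cell of $n-1$ in $T$, which is the cell of $n$ in $S$. Hence $U=S$.

Otherwise $\tau$ exchanges $n-2$ and $n-1$ in $T$, and both of their cells are addable to $\nu$. Put $n-3$
between them. Then $\tau T=\tau_{n-2}T$, so $\psi(\tau v)=\psi(\tau_{n-2}v)$ by~\eqref{eq.psi}. Since $\psi$ is
injective on $W$-classes, $\tau v=\tau_{n-2}v$. Hence $U=\tau_{n-2}T=S$.
\end{proof}

\begin{lemma}\label{lemma.injective}
The morphism $\phi$ is injective on each class.
\end{lemma}

\begin{proof}
Consider a class with image $\SYT(\lambda)$, and call its $[1,n-1]$-classes \emph{blocks}. The \emph{color} of
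a block is the corner of $\lambda$ that contains $n$. Each block maps bijectively onto the tableaux with $n$ in
that corner, so we must show that there is one block of each color. Call blocks of different colors
\emph{adjacent} if a short edge joins them.

\smallskip
\emph{Step 1: short edges between distinct blocks change the color.} Such an edge is an $(n-1)$-edge. If it
keeps the color, it exchanges $n-2$ and $n-1$. The last paragraph of the proof of Lemma~\ref{lemma.top} shows
that, after moving both ends within their $[1,n-3]$-classes, they are also joined by an $(n-2)$-edge. So they
lie in the same block.

\smallskip
\emph{Step 2: a block $K$ of color $b$ is adjacent to exactly one block of each color $a\neq b$.}
The relevant edges are the $(n-1)$-edges at those $v\in K$ for which $\phi(v)$ has $n-1$ in $a$ and $n-2$ in a
corner $c$ of $\lambda-a-b$ between $a$ and $b$. Such vertices exist. For fixed $c$ they form one
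$[1,n-3]$-class, so their images under $\tau$ lie in one block.

Let $c'$ be another such corner. Choose $v$ with $n-2$ in $c$, with $n-3$ in $c'$, and with $n-4$ between $c$
and $c'$. Then $\tau_{n-3}$ moves $n-2$ to $c'$, and $\tau\tau_{n-3}\phi(v)=\tau_{n-3}\tau\phi(v)$. Since
$\phi$ is injective on $W$-classes, $\tau\tau_{n-3}v=\tau_{n-3}\tau v$. So $c$ and $c'$ lead to the same block.

\smallskip
\emph{Step 3: any two neighbors of a block are adjacent.} Fix colors $a\prec b\prec c$. By Step 2 it suffices
to show, for one of these three colors, that each block of that color lies in a triangle with colors $a,b,c$.

Suppose $n=6$, so that $\lambda=(3,2,1)$. A block of color $a$ contains a vertex $v$ with $\phi(v)=123/45/6$.
By Lemma~\ref{lemma.long} and \ax{C7}, there is an octagon at $v$ lying over that of
Example~\ref{example.octagon}, and its edges with labels in $[1,5]$ stay inside blocks. Its two edges labeled
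$[4,6]$ lead from the block of $v$ to blocks of colors $b$ and $c$. Its edge labeled $[2,6]$ joins these two
blocks. The other sides of the pentagon of this last edge are short, and only one of them is a $5$-edge. Hence
the two blocks are adjacent.

Suppose $n\geqslant7$. Choose corners $p,q$ of $\lambda-a-b-c$ with $a\prec p\prec b\prec q\prec c$. In a given
block of color $b$, choose $v$ so that $T=\phi(v)$ has $n-1,n-2,n-3,n-4$ in $a,c,p,q$ respectively, and $n-5$
between $p$ and $q$. Then $n$ lies in $a$ in the tableau $\tau\tau_{n-3}T$, and it lies in $c$ in the tableau
$\tau\tau_{n-3}\tau_{n-4}\tau_{n-2}T$. So the $[n-5,n]$-class of $T$ contains at least three
$[n-5,n-1]$-classes. By (P3) it is a copy of $\DE(\mu)$, where $\mu\vdash6$ has at least three corners. Thus
$\mu=(3,2,1)$. There are then exactly three such subclasses, and any two are joined by a short edge.

The graph $G_{[n-5,n]}$ is standard by induction. As in~\eqref{eq.psi}, it follows that $\phi$ maps the
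$[n-5,n]$-class of $v$ isomorphically onto that of $T$. The three subclasses therefore lift to the required
triangle.

\smallskip
By Steps 1--3, no short edge leaves the union of a block and its neighbors. This union is the whole class, and
it has one block of each color.
\end{proof}

Lemmas~\ref{lemma.five}, \ref{lemma.top} and~\ref{lemma.injective} prove Proposition~\ref{prop.standard}.

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
One direction is Proposition~\ref{prop.necessary}. Conversely, Proposition~\ref{prop.standard} gives a morphism
that maps each class bijectively onto some $\SYT(\lambda)$. By Lemma~\ref{lemma.long}, the classes are the
connected components and these bijections are isomorphisms onto $\CS(\lambda)$. Schur positivity follows
from~\eqref{eq.gessel}.
\end{proof}

\section{Independence of the axioms}
\label{section.independence}

By a \emph{single relation} of degree $n$ we mean \ax{C4} for one $i$ with $2\leqslant i\leqslant n-2$, or
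\ax{C5} for one pair $(i,j)$ with $2\leqslant i\leqslant j-2\leqslant n-3$, or \ax{C6} for one interval
$[a,b]$, or \ax{C7} for one interval $W$.

\begin{theorem}\label{theorem.independence}
For each $n$ and each single relation of degree $n$, there is a finite connected labeled graph of degree $n$
that violates this relation and satisfies \ax{C1}--\ax{C3} and all other single relations. Moreover, none of
\ax{C1}--\ax{C3} follows from the other six axioms.
\end{theorem}

\begin{proof}
For the last claim, take respectively a single vertex $\{1\}$ in degree $3$, a single $2$-edge
$\{2,3\}\to\{1\}$ in degree $4$, and the graph $\DE(3,2)$.

For the first claim we use double covers. Let $\omega$ be a function from the edges of $\CS(\lambda)$ to
$\mathbb{Z}/2$. Form the graph on $\SYT(\lambda)\times\mathbb{Z}/2$ with an edge
$(T,\epsilon)\to(T',\epsilon+\omega(e))$ for each edge $e\colon T\to T'$ and each $\epsilon$, keeping all
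labels. It satisfies \ax{C1}--\ax{C3}. It satisfies a single relation exactly when $\omega$ sums to zero on
each polygon of $\CS(\lambda)$ prescribed by that relation. If one such sum is nonzero, the cover is connected.
We now choose $\lambda$ and $\omega$ in each case, with $\omega=0$ where no value is given. Recall from (P3)
that an edge of length $2m+1$ requires $(m+1,m)\subseteq\lambda$, and an octagon requires
$(3,2,1)\subseteq\lambda$.

\smallskip
\emph{The bigon for $i$.} Let $\lambda=(n-2,2)$ and let $T$ have second row $\{i+1,i+2\}$. The only short edges
at $T$ are an $i$-edge and an $(i+1)$-edge. They form a bigon, and they lie in no square. Put $\omega=1$ on the
$i$-edge. Each long edge lies in exactly one pentagon, whose other sides are short. Choose its value so that
this pentagon has sum zero.

\smallskip
\emph{The square for $(i,j)$.} Let $\lambda=(n-2,1,1)$. The vertices are determined by their descent sets,
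which are all pairs $\{p<q\}\subseteq[n-1]$. Each edge is short and lowers $p$ or $q$ by one. The only
prescribed polygons are the squares with top vertex $\{p,q\}$ for $2\leqslant p\leqslant q-2$. Put $\omega=1$
on the edges $\{p,j\}\to\{p,j-1\}$ with $p<i$. Only the square at $\{i,j\}$ has nonzero sum.

\smallskip
\emph{The pentagon for $I=[k-m,k+m]$.} Let $\lambda=(n-m,m)$ and let $T$ have second row $[k+1,k+m]$. Put
$\omega=1$ on the edge labeled $I$ that leaves $T$. There are no longer edges and no octagons, so its own
pentagon is the only prescribed polygon containing it.

\smallskip
\emph{The octagon for $W=[s-5,s]$.} Let $\lambda=(n-3,2,1)$, and write $(p,q,r)$ for the tableau with second row
$p,q$ and third row $r$. For $5\leqslant t\leqslant n$ consider the $(t-1)$-edge
\[
  e_t\colon\ T_t=(t-2,t-1,t)\longrightarrow(t-2,t,t-1).
\]
It changes the descent set from $\{t-3,t-1\}$ to $\{t-3,t-2\}$, so it lies in no bigon. The only other short
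edge at its target is a $(t-3)$-edge. Hence a square containing $e_t$ would have $(i,j)=(t-3,t-1)$ and top
vertex $T_t$. No such square is prescribed, because the $(t-3)$-edge leaving $T_t$ is increasing. On an
interval of length five containing $[t-2,t]$, the reading word of $T_t$ is a shift of $53412$, $42315$ or
$31245$. None of these rectifies to shape $(3,2)$, so $e_t$ lies in no pentagon.

Let $T$ be the top vertex of an octagon on $[t-5,t]$, so that $T_{[t-5,t]}$ rectifies to a shift of $123/45/6$.
Since $t-3$ and $t-1$ are descents, $t-2$ and $t$ are not in the first row of $T$. The reading word of
$T_{[t-5,t]}$ has no increasing subword of length four, so $t-1$ precedes $t-3$ and is not in the first row
either. Thus $T=T_t$. By Example~\ref{example.octagon}, after subtracting $t-6$ from all entries the octagon is
\begin{align*}
&(4,5,6)\to(3,4,6)\to(3,4,5)\to(3,5,4)\to(2,5,4),\\
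&(4,5,6)\to(4,6,5)\to(3,6,5)\to(2,6,5)\to(2,5,4).
\end{align*}
It contains $e_{t-1}$ and $e_t$ and no other edge $e_u$. Put $\omega(e_t)=1$ for all $t\geqslant s$. Only the
octagon on $W$ has nonzero sum.
\end{proof}

\begin{remark}
The octagon example with $n=6$ satisfies \ax{C1}--\ax{C6}, and by Theorem~\ref{theorem.main} all of its proper
restrictions are unions of crystal skeletons. So \ax{C7} cannot be replaced by any condition on five
consecutive letters. Theorem~\ref{theorem.independence} concerns the isomorphism type of the graph. We do not
know whether \ax{C1}--\ax{C6} already force a finite graph to have a Schur positive generating function.
\end{remark}

\section{The local, $S_n$- and $GL_n$-axioms}
\label{section.earlier}

In this section we prove Theorem~\ref{theorem.intro}. The $GL_n$-axioms~\cite[Axiom~5.5]{BCDS} for a finite
connected labeled graph read as follows in our notation.
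\begin{enumerate}[label=\textbf{A\arabic*.},start=0]
\item If an edge labeled $I=[k-m,k+m]$ leaves $v$, then $D(v)\cap[k-m,k+m-1]=\{k\}$.
\item Whenever $v$ and $I$ satisfy this equation, exactly one of the following holds: $v$ has exactly one
outgoing edge labeled $I$; or $v$ has an incoming edge with label contained in $I$, from a vertex whose
composition dominates that of $v$.
\item Every edge changes descent sets as in~\eqref{eq.labels}.
\item Every increasing edge lies in a \emph{fan}. We only need the case of a graph with no increasing long
edge. There a fan is a bigon, formed by an increasing $i$-edge and a decreasing $(i+1)$-edge.
\item We have $\LL_n(G)\cong G$ and $\LL_{n-1}(G_{[1,n-1]})\cong G_{[1,n-1]}$.
\item The vertices whose compositions have the least length $s$ induce a type $A_{s-1}$ crystal $B(\lambda)$,
with the compositions as weights.
\end{enumerate}
Crystal skeletons satisfy \ax{A0}--\ax{A5} by~\cite[Theorem~5.7]{BCDS}. Under \ax{A2}, the source of an edge
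dominates its target exactly when the edge is not decreasing.

\begin{lemma}\label{lemma.translate}
Let $G$ satisfy \ax{A0} and \ax{A2}.
\begin{enumerate}
\item Axiom \ax{C1} is equivalent to \ax{A1} for short intervals in both $G$ and $\LL_n(G)$.
\item If $G$ satisfies \ax{C1} and \ax{C4}, then \ax{A1} and \ax{C3} are equivalent for intervals of length five.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ and $I$ be as in \ax{A1}. By \ax{A2}, an incoming edge at $v$ with label in $I$ has center $k+1$, so its
label is shorter than $I$. This gives (1). If $|I|=5$, the only such edge is the $(k+1)$-edge. By \ax{C4} it is
decreasing exactly when the $k$-edge leaving $v$ is increasing. This gives (2).
\end{proof}

\subsection{Local axioms}

In~\cite[Axiom~5.19]{BCDS}, the axioms \ax{L0}--\ax{L2} are \ax{A0}--\ax{A2} and their mirror images. Axiom
\ax{L3} consists of \ax{C4}, the commutation relations of~\cite[Theorem~4.36]{BCDS}, and their mirror images.
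The remaining axioms \ax{L4} and \ax{L5} are the ones that refer to global data.

\begin{theorem}\label{theorem.L}
A connected labeled graph satisfying \ax{L0}--\ax{L3} is isomorphic to a crystal skeleton.
\end{theorem}

\begin{proof}
We have \ax{C2} and \ax{C4}, and Lemma~\ref{lemma.translate} gives \ax{C1} and the length five case of \ax{C3}.
We now refer to the cases of~\cite[Theorem~4.36]{BCDS}. Axiom \ax{C5} is Case~1 and Case~2(b)(iii) for two
short edges, since the other subcases of Case~2 require the first edge to be long or the second to be
decreasing. Axiom \ax{C6} in length five is Case~3(b). Axiom \ax{C7} is Case~2(b)(i) with $I=[1,5]$,
$J=J'=[4,6]$ and $I'=[2,4]$. By Proposition~\ref{prop.standard}, the short edges of $G$ are those of a disjoint
union $H$ of crystal skeletons on the same vertex set.

We show by induction on $|I|$ that $G$ and $H$ have the same edges labeled $I=[a,b]$. In both graphs, \ax{A0}
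and \ax{A1} decide from the shorter edges whether such an edge leaves $v$. If it does, then $v$ has an outgoing
edge labeled $[a+1,b-1]$ in $H$, and hence in $G$. Case~3(b) then supplies the pentagon in $G$, which determines
$v\cdot I$ as in the proof of Lemma~\ref{lemma.long}.
\end{proof}

\subsection{$S_n$-axioms}

The $S_n$-axioms~\cite[Axiom~5.15]{BCDS} for a connected graph $G_\lambda$ consist of \ax{A0}--\ax{A3}, the
symmetry $\LL_n(G_\lambda)\cong G_\lambda$, a connectivity axiom, and the recursive branching rule
$(G_\lambda)_{[1,n-1]}\cong\bigsqcup G_{\lambda-a}$. Here and below $a$ runs over the corners of $\lambda$.

\begin{theorem}\label{theorem.S}
Let $\lambda\vdash n\geqslant4$, and let $G$ be a connected labeled graph satisfying \ax{A0}--\ax{A2} and
\[
  G_{[1,n-1]}\cong\bigsqcup_a\CS(\lambda-a)\cong G_{[2,n]}.
\]
Then $G\cong\CS(\lambda)$.
\end{theorem}

If $\LL_n(G)\cong G$, the second isomorphism follows from the first by (P4). The $S_n$-axioms in degrees
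$n\leqslant3$ are settled by Lemmas~\ref{lemma.translate} and~\ref{lemma.five}, so Theorem~\ref{theorem.S} gives
Theorem~\ref{theorem.intro}(2) by induction.

\begin{proof}
Each short label lies in $[1,n-1]$ or in $[2,n]$, so \ax{C1} holds. Let $\phi$ be the map of
Lemma~\ref{lemma.extend}, and let $\psi$ be the isomorphism from $G_{[2,n]}$ to $\bigsqcup_a\CS(\lambda-a)$. By
Lemma~\ref{lemma.unique} for $G_{[2,n]}$, the tableau $\psi(v)$ is the shift of $\jdt(\phi(v)_{[2,n]})$.

Let $K$ be the component of $G_{[1,n-1]}$ of shape $\mu=\lambda-a$, and let $x$ be the cell in which $\phi$
places $n$ on $K$. We claim that $x=a$. Suppose not, so that $x\notin\lambda$. For each corner $c$ of $\mu$
there is a vertex $v\in K$ such that the slide rectifying $\phi(v)_{[2,n-1]}$ vacates $c$. If $c$ were a corner
of $\mu+x$, then $\psi(v)$ would have shape $\mu+x-c\not\subseteq\lambda$, which is impossible. So $x$ is the
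only corner of $\mu+x$. Thus $\mu+x$ is a rectangle and $\psi(K)\subseteq\SYT(\mu)$. By counting, $K$ is also a
component of $G_{[2,n]}$.

An edge labeled $[1,n]$ requires $n$ to be odd, and by \ax{A0} and \ax{A2} both of its ends have exactly one
descent. A rectangular tableau with one descent has two rows and so has even size. Hence no such edge meets
$K$. It follows that $K$ is all of $G$, so $\lambda$ has one corner and is a rectangle too. But distinct
rectangles of size $n\geqslant3$ cannot share $n-1$ cells. This proves the claim.

Thus $\phi$ is a bijection onto $\SYT(\lambda)$. It matches the edges with labels in $[1,n-1]$ by construction,
and those with labels in $[2,n]$ by (P3) and the formula for $\psi$. Finally let $n=2m+1$. By \ax{A0} and
\ax{A1}, an edge labeled $[1,n]$ leaves $v$ exactly when one leaves $\phi(v)$. In that case $\lambda=(m+1,m)$,
and by \ax{A2} the target is the unique vertex with descent set $\{m\}$.
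\end{proof}

\subsection{$GL_n$-axioms}

\begin{theorem}\label{theorem.GL}
The $GL_n$-axioms characterize crystal skeletons if and only if $n\leqslant4$. For each $n\geqslant5$ they are
satisfied by a connected graph with generating function $s_{(n-2,2)}+s_{(n-2,1,1)}$.
\end{theorem}

\begin{proof}
For $n\leqslant4$, axioms \ax{A0}--\ax{A4} give \ax{C1}, \ax{C2} and \ax{C4}. The rest of Axiom~\ref{axioms} is
vacuous, so Theorem~\ref{theorem.main} applies.

Let $n\geqslant5$, $H_1=\CS(n-2,2)$ and $H_2=\CS(n-2,1,1)$. Each $H_j$ has exactly one vertex $v_j$ with descent
set $\{1,n-1\}$. The only edges at $v_j$ are
\[
  u_j\xrightarrow{[1,3]}v_j\xrightarrow{[n-2,n]}w_j,\qquad\text{where } D(u_j)=\{2,n-1\},\quad D(w_j)=\{1,n-2\}.
\]
Form $G$ from $H_1\sqcup H_2$ by replacing $v_1\to w_1$ and $v_2\to w_2$ with $v_1\to w_2$ and $v_2\to w_1$. The
deleted edge of $H_2$ lies in a square, so $H_2$ stays connected without it. It follows that $G$ is connected.

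Every vertex sees the same labels on its edges and neighbors as before, so \ax{A0}--\ax{A2} hold. There are no
increasing long edges, since neither shape contains $(3,3)$. The bigons and the subgraph on the vertices with
one descent are unchanged, so \ax{A3} and \ax{A5} hold. The restriction to $[1,n-1]$ is unchanged too. Finally,
the isomorphism in (P4) for $H_j$ fixes $v_j$ and exchanges $u_j$ with $w_j$. Composing these two isomorphisms
with the transposition of $v_1$ and $v_2$ gives $\LL_n(G)\cong G$. So \ax{A4} holds.
\end{proof}

\begin{remark}
For $n=5$ this graph has $11$ vertices. It violates the branching rule~\cite[Theorem~5.8(3)]{BCDS}, on
which~\cite[Corollary~5.13]{BCDS} rests. The proof of that rule accounts only for the components of
$G_{[1,n-1]}$ that meet the crystal in \ax{A5}.
\end{remark}

\begin{theorem}\label{theorem.negative}
There is a connected graph of degree $6$ that satisfies the $GL_n$-axioms and has generating function
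$s_{42}+s_{321}+s_{2211}-s_{222}$.
\end{theorem}

\begin{proof}
We name the $29$ vertices by their descent sets, with subscripts to tell them apart. The edges are listed by
label in the following table.
\[
\begin{array}{lllll}
\toprule
{[1,3]}&{[2,4]}&{[3,5]}&{[4,6]}&{[1,5]}\\
\midrule
25_a\to15_a&35_a\to25_a&14_a\to13_a&15_a\to14_a&3_a\to2_a\\
2_a\to13_a&3_a\to24_a&24_a\to3_a&35_a\to4_a&35_b\to25_b\\
24_a\to14_b&13_a\to2_a&4_a\to35_a&25_b\to24_a&\\
24_b\to14_a&35_b\to245_b&124_b\to13_b&25_a\to24_b&{[2,6]}\\
\cline{5-5}
25_b\to135_b&135_b\to25_b&14_b\to135_{b'}&135_{b'}\to14_b&4_a\to3_a\\
245_b\to145_b&34_b\to24_b&24_b\to23_b&125_b\to124_b&14_b\to13_b\\
23_b\to13_b&135_{b'}\to125_b&145_b\to135_b&35_b\to34_b&\\
235_c\to135_{b'}&13_b\to124_b&245_b\to35_b&135_b\to134_c&\\
234_c\to134_c&134_c\to124_c&245_c\to235_c&235_c\to234_c&\\
245_c\to1345_c&1345_c\to245_c&124_c\to1235_c&1235_c\to124_c&\\
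\bottomrule
\end{array}
\]
Axioms \ax{A0}, \ax{A2}, \ax{A3}, \ax{C1} and \ax{C4} can be read off the table. Axiom \ax{C3} concerns the
vertices $3_a$, $35_a$, $35_b$ for $[1,5]$ and $4_a$, $14_a$, $14_b$ for $[2,6]$. Their relevant short edges
are increasing except at $35_a$ and $14_a$, so \ax{C3} holds. Lemma~\ref{lemma.translate} gives \ax{A1}. The
vertices with one descent induce the path $4_a\to3_a\to2_a$, which is the type $A_1$ crystal $B(4,2)$. This
is \ax{A5}.

Replace each descent $d$ by $6-d$ and keep all subscripts, except that $135_b$ and $135_{b'}$ are exchanged.
After reversing the edges, this map exchanges the columns $[1,3]$ and $[4,6]$, the columns $[2,4]$ and $[3,5]$,
and the lists $[1,5]$ and $[2,6]$, row by row. Hence $\LL_6(G)\cong G$.

The graph $G_{[1,5]}$ has four components. Three of them have vertex sets
\[
\{4_a,35_a,25_a,15_a\},\qquad\{35_b,245_b,145_b,135_b,25_b\},\qquad\{234_c,134_c,124_c,1235_c\}.
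\]
They are $\CS(4,1)$, $\CS(3,2)$ and $\CS(2,1,1,1)$, so they are isomorphic to their mirror images. The fourth
consists of the two chains
\begin{align*}
&3_a\rightleftarrows24_a\to14_b\to135_{b'}\leftarrow235_c\leftarrow245_c\rightleftarrows1345_c,\\
&2_a\rightleftarrows13_a\leftarrow14_a\leftarrow24_b\to23_b\to13_b\rightleftarrows124_b,
\end{align*}
together with the edges $3_a\to2_a$, $135_{b'}\to125_b$ and $34_b\to24_b$. Exchanging the two chains, and
exchanging $125_b$ with $34_b$, identifies it with its mirror image. This proves \ax{A4}. The edges
$25_a\to24_b$, $35_b\to34_b$ and $235_c\to234_c$ join the four components, so $G$ is connected.

Finally we apply~\eqref{eq.gessel}. The vertices with subscript $a$ give all terms of $s_{42}$. Those with
subscript $b$ or $b'$ give $s_{321}-F_{24}-F_{134}-F_{235}$, and those with subscript $c$ give
$s_{2211}-F_{135}-F_{1245}$. The five subtracted terms add up to $s_{222}$.
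\end{proof}

\end{document}
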